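\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\pp{\mathbf{p}}
\newcommand\GW{\mathbf{GW}}
\newcommand\rt{\text{\o}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\cG{\mathcal{G}}

\title{Harmonic measure of balls in critical Galton-Watson trees:
the Cauchy case and monotonicity of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the point where simple random walk first meets generation $n$ of a
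critical Galton-Watson tree conditioned to reach that generation. When the
offspring law is attracted to a stable law of index $\alpha\in(1,2]$, Curien and
Le Gall, and then Lin, showed that the law of this point is carried by
$n^{\beta_\alpha+o(1)}$ vertices. We prove that $\beta_\alpha$ is strictly
decreasing in $\alpha$ and identify its limit $\beta_1$ as $\alpha\downarrow1$.
We then treat the remaining index $\alpha=1$. If the hazard rate of the
extinction time varies regularly, there is still an exponent, but it is no
longer universal: it takes every value in $[0,\beta_1]$. Without this
regularity, the harmonic measure may be spread over more than polynomially many
vertices. The exponents are computed and compared by means of an explicit
invariant measure for a two-parameter family of trees with recursive lengths.
\end{abstract}

\noindent\emph{Keywords:} critical Galton-Watson tree, harmonic measure,
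invariant measure, dimension drop, Cauchy domain of attraction.

\noindent\emph{AMS 2010 subject classifications:} Primary 60J80, 60G50;
secondary 37A50, 60J45.

\section{Introduction}

Take a critical Galton-Watson tree, condition it to reach generation $n$, and
let a simple random walk run from the root until it first meets that generation.
The law $\mu_n$, given the tree, of the vertex $\Omega_n$ where the walk stops
is the \emph{harmonic measure} of the ball of radius $n$. It charges every
vertex of generation $n$, but very unevenly. We say that it has \emph{exponent}
$\beta$ if
\[
  \frac{-\log\mu_n(\Omega_n)}{\log n}\longrightarrow\beta
  \quad\text{in probability,}
\]
both the tree and the walk being random. In that case, with high probability,
some set of $n^{\beta+o(1)}$ vertices carries almost all the mass, while sets of
$n^{\beta-\varepsilon}$ vertices carry almost none. When generation $n$ is much
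larger than $n^\beta$, this is a finite counterpart of the dimension drop that
Lyons, Pemantle and Peres \cite{LPP} found on supercritical trees.

Curien and Le Gall \cite{CLG} proved that all critical offspring laws of finite
variance share the same exponent $\beta_2\approx0.78$. Lin \cite{Lin} showed
that the laws attracted to a stable law of index $\alpha\in(1,2]$ have an
exponent $\beta_\alpha$ which depends only on $\alpha$. Generation $n$ then has
about $n^{1/(\alpha-1)}$ vertices. Lin proved that
$\beta_\alpha<1/(\alpha-1)$ and, more surprisingly, that $\beta_\alpha$ stays
bounded as $\alpha\downarrow1$. His work leaves open whether $\beta_\alpha$ is
monotone and whether it converges as $\alpha\downarrow1$. It also leaves out the
Cauchy case $\alpha=1$, in which the conditional mean size of generation $n$
grows faster than any power of $n$. The population size and the genealogy in
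that case have been studied in \cite{NW,LS}, but we know of no result on the
harmonic measure.

The purpose of this work is to answer these questions. We introduce a family of
continuous trees indexed by $(a,b)\in[0,1]^2$. The parameter $a$ governs the
number of children and $b$ the rate of branching. The trees of \cite{CLG,Lin}
correspond to $a=\alpha-1$ and $b=1$, and the Cauchy case leads to $a=0$. If $C$
and $C'$ are independent copies of the conductance of such a tree, its harmonic
measure has dimension
\begin{equation}\label{eq:beta}
  \beta(a,b)=\frac12\left(
  \frac{\E[C]^2}{\E\bigl[CC'/(C+C'-1)\bigr]}-1\right).
\end{equation}
We show in Theorem~\ref{thm:mono} that $\beta$ is continuous, strictly
decreasing in $a$ when $b>0$, and strictly increasing in $b$. Hence
$\beta_\alpha$ is strictly decreasing and tends to
$\beta_1\coloneqq\beta(0,1)<\infty$ as $\alpha\downarrow1$.

Theorem~\ref{thm:main} deals with the discrete trees. Let $r_j$ be the
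probability that generation $j$ is the last one, given that it is not empty. In
the Cauchy case, if $r_j$ varies regularly with index $-b$, then $\mu_n$ has
exponent $\beta(0,b)$. For instance,
\[
  \sum_{l>k}p_l\sim\frac{c}{k(\log k)^{1+\gamma}}
  \quad\text{gives the exponent}\quad
  \beta\Bigl(0,\frac{\gamma}{1+\gamma}\Bigr).
\]
So the slowly varying part of the tail, which has no effect when $\alpha>1$,
now determines the exponent, and every value in $[0,\beta_1]$ occurs. One might
guess from Lin's bound that $\mu_n$ is carried by polynomially many vertices for
every critical law. Theorem~\ref{thm:irregular} shows that this is false, even
within the Cauchy case. In particular, our regularity assumption cannot simply
be dropped.

Our starting point is the construction of Rousselin \cite{Rou}, itself inspired
by \cite{CLG,Lin}. He observed that the symmetry and associativity of the map
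$(u,v)\mapsto uv/(u+v-1)$ produce an explicit invariant measure for the harmonic
flow on a tree with recursive lengths, \emph{whatever the law of the lengths}.
This freedom is what the Cauchy case requires, since the lengths are not uniform
when $b<1$. In Section~\ref{sec:limit} we carry out the construction with an
offspring law of possibly infinite mean, and use associativity once more to
obtain \eqref{eq:beta}. For $b=1$ and $a>0$, this formula and the differential
equation of Section~\ref{sec:mono} go back to \cite{CLG,Lin}. Monotonicity then
comes from a comparison of Sturm type.

In Section~\ref{sec:discrete} we cut the harmonic ray into blocks of scales,
following the strategy of \cite{CLG}. The arguments of \cite{CLG,Lin} rest on
moment bounds for the discrete conductances, which our assumption does not
provide. We replace them by an inequality showing that the conductances along
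the ray and the quantity $-\log\mu_n(\Omega_n)$ control each other. The same
inequality, used in the opposite direction, gives Theorem~\ref{thm:irregular}.

\section{Reduced trees and their harmonic measure}

\subsection{Survival probabilities}

Throughout, $\pp=(p_k)_{k\ge0}$ is an offspring law of mean $1$ with $p_1<1$.
We write $f$ for its generating function and $\bar p_k=\sum_{l>k}p_l$. Let $q_j$
be the probability that generation $j$ is not empty, and set
\[
  r_j\coloneqq1-\frac{q_{j+1}}{q_j},\qquad
  v_j\coloneqq\log\frac1{q_j},\qquad
  g_j\coloneqq v_{j+1}-v_j .
\]
Since $q_{j+1}=1-f(1-q_j)$, we have $r_j=\varrho(q_j)$, where
\begin{equation}\label{eq:rho}
  \varrho(s)\coloneqq1-\frac{1-f(1-s)}{s}
  =\sum_{k\ge1}\bar p_k\bigl(1-(1-s)^k\bigr).
\end{equation}
The function $\varrho$ is increasing and vanishes at $0$. Therefore $r_j$ and
$g_j$ decrease to $0$, and $g_j\sim r_j$.

\begin{definition}
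We say that $\pp$ satisfies $(H_{a,b})$ in either of the following cases:
\begin{enumerate}
\item $a\in(0,1]$, $b=1$ and $jr_j\to1/a$;
\item $a=0$, $b\in[0,1]$, $jr_j\to\infty$ and $(r_j)$ varies regularly with
index $-b$.
\end{enumerate}
\end{definition}

The assumption of \cite{Lin} is that $\varrho$ varies regularly at $0$ with
index $\alpha-1\in(0,1]$. By Slack's estimate \cite{Slack}, it implies
$jr_j\to1/(\alpha-1)$, that is, $(H_{\alpha-1,1})$.

By the \emph{Cauchy case} we mean that $(\bar p_k)$ varies regularly with index
$-1$. Karamata's theorem \cite{BGT} then shows that
$\varrho(s)\sim\sum_{k>1/s}\bar p_k$ and that $\varrho$ varies slowly. The
condition $jr_j\to\infty$ is automatic here. Indeed, for fixed $K$, we have
$g_l\sim g_j$ uniformly over the $l\le j$ with $v_l\ge v_j-K$, whence
$\liminf jg_j\ge K$.

\begin{example}\label{ex:cauchy}
If $\bar p_k\sim ck^{-1}(\log k)^{-1-\gamma}$ with $\gamma>0$, then
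$g_j\sim(c/\gamma)v_j^{-\gamma}$. The increments of $v_j^{1+\gamma}$ tend to a
positive constant, so $r_j\sim c'j^{-\gamma/(1+\gamma)}$ and $(H_{0,b})$ holds
with $b=\gamma/(1+\gamma)$. The extreme values of $b$ are obtained in the same
way. The tail $ck^{-1}e^{-\sqrt{\log k}}$ gives $e^{\sqrt{v_j}}\sim cj$ and
$r_j\sim2j^{-1}\log j$, so $b=1$. The tail
$c/(k\log k\,(\log\log k)^2)$ gives $r_j\sim c/\log j$, so $b=0$.
\end{example}

\subsection{Conductances along the harmonic ray}

Condition the tree to reach generation $n$ and keep only the ancestors of that
generation. The result is the \emph{reduced tree} $T_n$. The deleted branches do
not affect $\mu_n$. A vertex of generation $n-j$ is said to have \emph{rank}
$j$. Given the part of $T_n$ between the root and rank $j$, the subtrees issued
from the vertices of rank $j$ are independent copies of $T_j$.

Let $Z_{j,i}$ be the number of vertices of rank $i$ in $T_j$, and let
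$F_{j,i}(s)\coloneqq1-\E[(1-s)^{Z_{j,i}}]$. The branching property gives
$q_jF_{j,i}(s)=1-f^{\circ(j-i)}(1-sq_i)$. In particular, for all $d\ge0$,
\begin{equation}\label{eq:F}
  F_{j,i}\Bigl(\frac{q_{i+d}}{q_i}\Bigr)=\frac{q_{j+d}}{q_j}.
\end{equation}

We give each edge resistance $1$ and ground generation $n$. The harmonic mass
$\mu_n(x)$ of the descendants of $x$ is the current through $x$ when a unit
current enters at the root $\rt$; see \cite[Chapter~2]{LP} for the electrical
facts used below. Add a parent to the root. For $x$ of rank $j$, let $\phi(x)$
be the conductance between the parent of $x$ and the ground, in the network made
of the edge below $x$ and the subtree above $x$. We put
\[
  \Phi(x)\coloneqq(j+1)\phi(x)\in[1,j+1].
\]
If $j=0$, then $\phi(x)=1$. Otherwise, the sum of $\phi$ over the children of
$x$ is $\phi(x)/(1-\phi(x))$, and the current divides among these children in
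proportion to $\phi$.

Denote by $\P_n$ the joint law of $T_n$ and $\Omega_n$, and by $x_j$ the
ancestor of $\Omega_n$ of rank $j$. We call $(x_n,\dots,x_0)$ the
\emph{harmonic ray}. For $i\le j$, set
\[
  G(j,i)\coloneqq\log\frac{\mu_n(x_j)}{\mu_n(x_i)}\ge0 .
\]
This quantity is additive along the ray, and $G(n,0)=-\log\mu_n(\Omega_n)$. The
rule for dividing the current gives
\[
  G(j,i)=\log\frac{\phi(x_j)}{\phi(x_i)}
  -\sum_{l=i+1}^{j}\log\bigl(1-\phi(x_l)\bigr).
\]
As $\phi(x_0)=1$ and $\phi(x_n)\ge1/(n+1)$, we deduce that
\begin{equation}\label{eq:two}
  G(j,i)\ge\log\frac{\phi(x_j)}{\phi(x_i)}
  \qquad\text{and}\qquad
  \sum_{l=1}^n\phi(x_l)\le G(n,0)+\log(n+1).
\end{equation}

\begin{lemma}\label{lem:density}
Let $1\le j\le n$. Under $\P_n$, the pair formed by the subtree above $x_j$ and
the path $(x_j,\dots,x_0)$ has density $k(\Phi(\rt))$ with respect to $\P_j$,
where $k=k_{n,j}$ is a non-decreasing function on $[1,\infty)$ such that
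$k(s)\le s$.
\end{lemma}

\begin{proof}
Given that a word $x$ of length $n-j$ belongs to $T_n$, the subtree above $x$ is
a copy of $T_j$, independent of the rest of the tree. Freeze the rest, and
replace this subtree and the edge below $x$ by a single conductor of conductance
$s/(j+1)$. Let $m_x(s)$ be the current through it. If there is no other route to
the ground, then $m_x(s)=1$. Otherwise, by Th\'evenin's theorem,
$m_x(s)=As/(1+Bs)$, where $A,B\ge0$ do not depend on $s$. In both cases $m_x(s)$
is non-decreasing and $m_x(s)/s$ is non-increasing. The function
$k(s)\coloneqq\sum_x\E[\mathbf 1_{\{x\in T_n\}}m_x(s)]$ inherits these two
properties.

Given the tree and $x_j=x$, the end of the ray is the harmonic ray of the
subtree above $x$. So the density is $k(\Phi(\rt))$. It has mean $1$ and
$\Phi(\rt)\ge1$, hence $k(1)\le1$ and $k(s)\le sk(1)\le s$.
\end{proof}

\subsection{Harmonic measure and energy}\label{sec:energy}

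Consider a tree with edge lengths, viewed as resistances, whose top is grounded.
Cut it at a height where it has finitely many points $y_1,\dots,y_Z$. Let
$M_{kl}$ be the height of the last common ancestor of $y_k$ and $y_l$, and let
$R_k>0$ be the resistance between $y_k$ and the ground in the subtree above
$y_k$. A unit flow sending mass $m_k$ through $y_k$ has energy
$\langle m,Mm\rangle$ below the cut. Thomson's principle gives the first two of
the following facts, and the third is clear.
\begin{description}
\item[(E1)] The vector of harmonic masses of $y_1,\dots,y_Z$ is the probability
vector which minimizes the strictly convex function
$\langle m,Mm\rangle+\sum_kR_km_k^2$. It depends continuously on $(M,R)$.
\item[(E2)] The resistance of the whole tree differs by at most $\max_kR_k$ from
the minimum of $\langle m,Mm\rangle$ over probability vectors, which is a
continuous function of $M$.
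\item[(E3)] The genealogy of the points at finitely many heights, which include
the cut and are spaced by at most $\varepsilon$, determines the entries of $M$
up to $\varepsilon$. So, for a sequence of random trees, $M$ converges in law as
soon as all these finite genealogies do.
\end{description}

\section{An invariant measure for the limiting trees}\label{sec:limit}

\subsection{Description of the trees}

Fix $a\in[0,1]$ and $b\in(0,1]$. Let
\[
  Q_a(y)\coloneqq\frac{1-y^a}{a},\qquad Q_0(y)\coloneqq-\log y,\qquad
  f_a(s)\coloneqq s-(1-s)Q_a(1-s).
\]
Expanding $(1-f_a(s))/(1-s)$, we see that $f_a$ is the generating function of a
variable $N\ge2$ such that
\begin{equation}\label{eq:N}
  \P(N>k)=\frac{(1-a)(2-a)\cdots(k-1-a)}{k!}\le\frac1k,\qquad k\ge1 .
\end{equation}
For $a=0$ we have $\P(N=k)=1/(k(k-1))$, and the mean is infinite.

Let $T$ be the family tree of the continuous-time branching process in which
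particles have exponential lifetimes of rate $b$ and offspring distributed as
$N$. We denote its law by $\GW$. A particle alive at time $u$ is placed at
height $1-e^{-u}$, and lengths are differences of heights. Let $Z_u$ be the
number of particles at time $u$. Kolmogorov's backward equation
\cite[Chapter~III]{AN} says that $y(u)=1-\E[(1-s)^{Z_u}]$ solves
$y'=byQ_a(y)$ with $y(0)=s$. With $t=e^{-u}$, this gives
\begin{equation}\label{eq:Ft}
  1-\E\bigl[(1-s)^{Z_u}\bigr]=F_t(s)\coloneqq
  \begin{dcases}
    \bigl(1+t^b(s^{-a}-1)\bigr)^{-1/a}&\text{if }a>0,\\
    s^{t^b}&\text{if }a=0.
  \end{dcases}
\end{equation}
Letting $s\to0$ shows that $Z_u$ is finite. By the lack of memory of the
lifetimes, the subtrees above height $1-t$ are independent copies of $T$, scaled
by $t$.

Let $\Lambda$ be the lifetime of the first particle, and let
$T[1],\dots,T[N]$ be the rescaled subtrees of its children. The first edge has
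length $1/\Gamma$, where
\[
  \Gamma\coloneqq\gamma_\Lambda,\qquad
  \gamma_w\coloneqq\frac1{1-e^{-w}}.
\]
In the language of \cite{Rou}, $T$ is a Galton-Watson tree with recursive
lengths whose marks are distributed as $\Gamma$. Let $C=C(T)\ge1$ be the
conductance between heights $0$ and $1$. Put $C_i=C(T[i])$ and
$S=\sum_{i\le N}C_i$. The series and parallel laws give
\[
  C=h(\Gamma,S),\qquad\text{where}\quad h(u,v)\coloneqq\frac{uv}{u+v-1}.
\]
The identity $1-1/h(u,v)=(1-1/u)(1-1/v)$ shows that $h$ is symmetric and
associative, that $h(\gamma_w,\gamma_{w'})=\gamma_{w+w'}$, and that
$1<h(u,v)\le\min(u,v)$ for $u,v>1$. In particular $C>1$.

\begin{lemma}\label{lem:tail}
For all $s\ge1$, we have $\P(C>s)\le3s^{-4/3}$.
\end{lemma}

\begin{proof}
Since $b\le1$, we have $\P(C>s)\le\P(\Gamma>s)=1-(1-1/s)^b\le1/s$. Together with
\eqref{eq:N}, this gives
\[
  \P(S>s)\le\P(N>s^{1/3})+s^{1/3}\,\P(C>s^{2/3})\le3s^{-1/3}.
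\]
Now use $C\le\min(\Gamma,S)$ and the independence of $\Gamma$ and $S$.
\end{proof}

For $b=0$, we agree that $T$ is a single segment. Then $C=1$, and \eqref{eq:Ft}
remains true. We define $\beta(a,b)$ by \eqref{eq:beta} for all
$(a,b)\in[0,1]^2$, so that $\beta(a,0)=0$.

\subsection{Invariant measure and dimension}

Let $b>0$. The harmonic ray $\Xi$ of $T$ enters $T[i]$ with probability $C_i/S$
and continues in the same way in that subtree. The successive rescaled subtrees
form a Markov chain $(T^{(k)})_{k\ge0}$. Primes will denote independent copies.
Following \cite[Section~3]{Rou}, we set
\[
  \kappa(c)\coloneqq\E[h(c,S')]\in[1,c].
\]
The offspring law has finite mean throughout \cite{Rou}, so we include the proof
of the next result. The argument for invariance is that of \cite{Rou}, and the
argument for ergodicity is that of \cite[Proposition~5.2]{LPP}.

\begin{proposition}\label{prop:inv}
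The probability measure $\pi$ with density $\kappa(C)/\E[\kappa(C)]$ with
respect to $\GW$ is invariant and ergodic for the chain $(T^{(k)})$.
\end{proposition}

\begin{proof}
The normalization is finite by Lemma~\ref{lem:tail}. We have
$h(C,S')=h(S,C_0)$, where $C_0\coloneqq h(\Gamma,S')$ has the law of $C$ and is
independent of $N$ and of the trees $T[i]$. So, for measurable $\Psi\ge0$,
\[
  \E\Bigl[\kappa(C)\sum_{i\le N}\frac{C_i}{S}\Psi(T[i])\Bigr]
  =\sum_{k}\P(N=k)\,k\,
  \E\Bigl[\Psi(T[1])\frac{C_1C_0}{C_0+C_1+\dots+C_k-1}\Bigr].
\]
The $k$ variables $C_0,C_2,\dots,C_k$ are exchangeable and independent of
$T[1]$. We may therefore replace $kC_0$ by their sum, and the right-hand side
becomes $\E[\Psi(T)h(C,S')]=\E[\Psi(T)\kappa(C)]$. This proves invariance.

Let $A$ be an invariant set for the chain. The measures $\pi$ and $\GW$ are
equivalent, and each child is chosen with positive probability. Hence, almost
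surely, $T\in A$ if and only if all the $T[i]$ are in $A$. Thus $\GW(A)$ is a
fixed point of $f_a$, and it equals $0$ or $1$.
\end{proof}

To compute averages along the ray, we look inside the first edge. The normalized
conductance seen a time $w$ before the first branching is
$c(w)\coloneqq h(\gamma_w,S)$. It satisfies
\begin{equation}\label{eq:cw}
  c(0+)=S,\qquad c(\Lambda)=C,\qquad
  \frac{\mathrm dc}{\mathrm dw}=-c(c-1).
\end{equation}

\begin{lemma}\label{lem:time}
For every measurable $\chi\ge0$,
\[
  \E\int_0^\Lambda\chi(c(w))\dd w=\frac1b\E[\chi(C)],\qquad
  \E\Bigl[\kappa(C)\int_0^\Lambda\chi(c(w))\dd w\Bigr]
  =\frac1b\E\bigl[\chi(C)h(C,C')\bigr].
\]
\end{lemma}

\begin{proof}
As $\Lambda$ is exponential,
$\E\int_0^\Lambda\Psi(w,\Lambda-w)\dd w=b^{-1}\E[\Psi(\Lambda,\Lambda')]$ for
$\Psi\ge0$. This gives the first identity. Since
$C=h(\gamma_{\Lambda-w},c(w))$, the second expectation is
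$b^{-1}\E[\chi(C)h(h(\Gamma',C),S')]$. By symmetry and associativity,
$h(h(\Gamma',C),S')=h(C,h(\Gamma',S'))=h(C,C')$.
\end{proof}

Let $\cG(u)$ be minus the logarithm of the harmonic mass of the point of $\Xi$
at height $1-e^{-u}$. For $b=0$, we have $\cG\equiv0$.

\begin{proposition}\label{prop:dim}
Almost surely, $\cG(u)/u\to\beta(a,b)$ as $u\to\infty$. Moreover,
$0<\beta(a,b)<\infty$ when $b>0$.
\end{proposition}

\begin{proof}
Let $b>0$. Between the $k$-th branching time of the ray and the next one, $\cG$
equals $\sum_{l<k}\log\bigl(S(T^{(l)})/C(T^{(l+1)})\bigr)$. By
Lemma~\ref{lem:tail} and the bound $\kappa(C)\le C$, the variable $\log C$ is
$\pi$-integrable. Under the stationary law, each term of the sum thus has mean
$\E_\pi[\log(S/C)]$. By \eqref{eq:cw}, we have
$\log(S/C)=\int_0^\Lambda(c(w)-1)\dd w$. Apply the ergodic theorem to this sum
and to the sum of the lifetimes. With Lemma~\ref{lem:time}, we obtain
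\[
  \frac{\cG(u)}{u}\longrightarrow
  \frac{\E_\pi[\log(S/C)]}{\E_\pi[\Lambda]}
  =\frac{\E[(C-1)h(C,C')]}{\E[h(C,C')]},
\]
almost surely under $\pi$, hence under $\GW$. The numerator is positive. By
symmetry it equals
\[
  \tfrac12\E\bigl[(C+C'-2)h(C,C')\bigr]
  =\tfrac12\bigl(\E[C]^2-\E[h(C,C')]\bigr)<\infty .\qedhere
\]
\end{proof}

Thus $\beta(a,b)$ is the dimension of the harmonic measure for the length
metric. For $b=1$ and $a=\alpha-1>0$, the tree $T$ is the reduced stable tree of
\cite{Lin}, so that $\beta(\alpha-1,1)=\beta_\alpha$.

\section{Monotonicity of the exponent}\label{sec:mono}

Let $b>0$ and $y(z)\coloneqq1-\E[e^{-zC}]$ for $z\ge0$. By \eqref{eq:cw} and the
first identity of Lemma~\ref{lem:time},
\[
  \E[e^{-zC}]-\E[e^{-zS}]=\frac zb\,\E\bigl[C(C-1)e^{-zC}\bigr].
\]
Since $\E[e^{-zS}]=f_a(1-y(z))$, this reads
\begin{equation}\label{eq:ode}
  z(y''+y')+bQ_a(y)\,y=0,\qquad z>0 .
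\end{equation}
On the other hand, $y'(z)=\E[Ce^{-zC}]$ and
$1/(C+C'-1)=\int_0^\infty e^{-z(C+C'-1)}\dd z$. Formula \eqref{eq:beta} becomes
\begin{equation}\label{eq:betaint}
  \frac1{2\beta(a,b)+1}
  =\int_0^\infty\Bigl(\frac{y'(z)}{y'(0)}\Bigr)^2e^z\dd z .
\end{equation}

\begin{lemma}\label{lem:sturm}
Let $y_1$ and $y_2$ correspond to distinct parameters $(a_1,b_1)$ and
$(a_2,b_2)$, with $a_1\le a_2$ and $b_1\ge b_2>0$. Then
$y_1'/y_1'(0)\le y_2'/y_2'(0)$ on $(0,\infty)$, and the inequality is strict on
some interval.
\end{lemma}

\begin{proof}
Put $V_i=b_iQ_{a_i}(y_i)>0$ and $W=e^z(y_1'y_2-y_1y_2')$. By \eqref{eq:ode},
\begin{equation}\label{eq:W}
  W'=-\frac{e^z}{z}(V_1-V_2)\,y_1y_2 .
\end{equation}
We have $W(0+)=0$, because the conductances are integrable. We also have
$W(\infty)=0$, because $e^zy'(z)=\E[Ce^{-z(C-1)}]$ and $C>1$.

Suppose that $W$ takes a positive value, and let $I$ be a component of
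$\{W>0\}$. Since $W$ tends to $0$ at both ends of $I$, there are $z_1<z_2$ in
$I$ with $W'(z_1)>0>W'(z_2)$. By \eqref{eq:W}, the function $V_1-V_2$ is
negative at $z_1$ and positive at $z_2$. At its first zero $z_*$ after $z_1$,
its derivative is non-negative. But
\[
  V_i'=-(b_i-a_iV_i)\frac{y_i'}{y_i},\qquad b_i-a_iV_i=b_iy_i^{a_i}>0 .
\]
At $z_*$ we have $b_1-a_1V_1\ge b_2-a_2V_2$, since $V_1=V_2$. We also have
$y_1'/y_1>y_2'/y_2>0$, since $W>0$. Hence $V_1'<V_2'$ at $z_*$, which is a
contradiction.

So $W\le0$, the ratio $y_1/y_2$ is non-increasing, and
\[
  y_1'\le\frac{y_1}{y_2}\,y_2'\le\frac{y_1'(0)}{y_2'(0)}\,y_2' .
\]
The first inequality is strict wherever $W<0$. If $W$ vanished identically, then
$y_1/y_2$ would equal its limit $1$ at infinity. By \eqref{eq:W} we would get
$b_1Q_{a_1}=b_2Q_{a_2}$ on $(0,1)$, and the parameters would coincide.
\end{proof}

\begin{theorem}\label{thm:mono}
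The function $\beta$ is continuous on $[0,1]^2$. It is strictly increasing in
$b$ and, for $b>0$, strictly decreasing in $a$. In particular,
$\alpha\mapsto\beta_\alpha$ is strictly decreasing on $(1,2]$, and
\[
  \lim_{\alpha\downarrow1}\beta_\alpha=\beta_1=\beta(0,1)<\infty .
\]
\end{theorem}

\begin{proof}
Monotonicity follows from \eqref{eq:betaint} and Lemma~\ref{lem:sturm}, together
with $\beta(a,b)>0=\beta(a,0)$ for $b>0$.

The right-hand side of \eqref{eq:Ft} is continuous in $(a,b)$. By the branching
property, so is the law of the genealogy of $T$ at finitely many heights. By
(E3), so is the law of the matrix $M$ at height $1-t$. The resistances above
that height are at most $t$. Using (E2) and letting $t\to0$, we see that the law
of $1/C$ is continuous in $(a,b)$. Lemma~\ref{lem:tail} provides uniform
integrability, and $1\le h(C,C')\le C$. Hence \eqref{eq:beta} is continuous.
\end{proof}

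\section{Harmonic measure of balls in the discrete trees}\label{sec:discrete}

\subsection{Convergence on a bounded range of scales}

The convergence of reduced trees is classical for $a>0$; see \cite{Yak}. Limits
with $a=0$ were found by Lager{\aa}s and Sagitov \cite{LS} for continuous-time
processes. The form we need follows quickly from \eqref{eq:F}.

\begin{lemma}\label{lem:conv}
Assume $(H_{a,b})$ and let $t\in(0,1)$. As $j\to\infty$, the law of
$G(j,\lfloor tj\rfloor)$ under $\P_j$ converges to the law of $\cG(\log(1/t))$.
\end{lemma}

\begin{proof}
Let $i/j\to t$ and $s\in(0,1)$. Let $d$ be the least integer with
$q_{i+d}/q_i\le s$. As $g_l\to0$, we have $\sum_{l<d}g_{i+l}\to\log(1/s)$. By
\eqref{eq:F}, applied with $d-1$ and $d$, and the monotonicity of $F_{j,i}$,
\[
  -\log F_{j,i}(s)=\sum_{l<d}g_{j+l}+o(1).
\]
If $a>0$, then $g_l\sim1/(al)$. Hence $d/i\to s^{-a}-1$, and the last sum tends
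to $a^{-1}\log(1+t(s^{-a}-1))$. If $a=0$, then $lg_l\to\infty$ forces $d=o(i)$.
Regular variation gives $g_{j+l}/g_{i+l}\to t^b$ uniformly in $l<d$, and the sum
tends to $t^b\log(1/s)$. In both cases $F_{j,i}(s)\to F_t(s)$.

Give length $1/j$ to the edges of $T_j$. By what precedes and the branching
property, the genealogy of $T_j$ at ranks
$\lfloor t_1j\rfloor,\dots,\lfloor t_pj\rfloor$ converges in law to that of $T$
at heights $1-t_1,\dots,1-t_p$. By (E3), the matrix $M$ at rank
$\lfloor tj\rfloor$ converges in law, for every $t$. Using (E2) and letting
$t\to0$, we find that the resistance of the rescaled tree converges in law to
$1/C$.

Fix $t$ again. Given $M$, the resistances $R_k$ above rank $\lfloor tj\rfloor$
are independent, and each converges in law to $t/C>0$. By (E1), the vector
$(m_k)$ of harmonic masses at that rank converges in law to the corresponding
vector for $T$. Given the tree, $G(j,\lfloor tj\rfloor)$ equals $-\log m_k$ with
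probability $m_k$, and the lemma follows.
\end{proof}

\subsection{A bound over all scales}

In this subsection and the next, $A$ denotes a constant which depends only on
$\pp$ and may change from line to line. We put $L\coloneqq\lfloor\log_2n\rfloor$.

\begin{lemma}\label{lem:apriori}
Assume that $\inf_{j\ge1}r_{2j}/r_j>0$, which is the case under $(H_{a,b})$. For
each $n\ge4$ there are ranks $j_m\in[2^m,2^{m+1})$, for $0\le m<L$, such that,
with $G_m\coloneqq G(j_m,j_{m-1})$,
\[
  \sum_{m=0}^{L-1}\E_n[\Phi(x_{j_m})]\le AL,\qquad
  \sum_{m=1}^{L-1}\E_n[G_m^2]\le AL,\qquad
  \E_n\Bigl[G(n,0)-\sum_{m=1}^{L-1}G_m\Bigr]\le A .
\]
\end{lemma}

\begin{proof}
There is $\delta\in(0,1/2]$ such that $g_{4l}\ge2\delta g_l$ for all $l\ge1$.
Let $1\le i\le j\le4i$. Then $g_{j+l}\ge2\delta g_{i+l}$ for all $l\ge0$, so
\eqref{eq:F} gives $F_{j,i}(s)\le s^{2\delta}$ at the points $s=q_{i+d}/q_i$.
Consecutive points of this form have bounded ratio. Therefore
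$F_{j,i}(s)\le As^{2\delta}$ on $(0,1]$, and
\[
  \P(Z_{j,i}\ge k)\le\frac{F_{j,i}(1/k)}{1-e^{-1}}\le Ak^{-2\delta}.
\]
Given $T_j$, the expectation of $e^{\delta G(j,i)}$ is
$\sum_x\mu_j(x)^{1-\delta}$, where $x$ ranges over rank $i$. By concavity this
is at most $Z_{j,i}^\delta$. Thus
\begin{equation}\label{eq:exp}
  \E_j\bigl[e^{\delta G(j,i)}\bigr]\le A .
\end{equation}

Now let $n\ge j$, and write $e_j\coloneqq\E_n[\Phi(x_j)]\in[1,n+1]$ and
$G=G(j,i)$. By Lemma~\ref{lem:density}, the event
$\{\Phi(x_j)\le e^{\delta G/2}\}$ contributes at most
$\E_j[e^{\delta G/2}G^2]\le A$ to $\E_n[G^2]$. Outside this event,
$G^2\le4\delta^{-2}\log^2\Phi(x_j)\le A\,\Phi(x_j)^{1/2}$. Hence
\begin{equation}\label{eq:sq}
  \E_n\bigl[G(j,i)^2\bigr]\le A\,e_j^{1/2}.
\end{equation}

Choose $j_m$ to minimize $e_j$ on $[2^m,2^{m+1})$. Then $j_0=1$,
$j_m\le4j_{m-1}$ and $n\le4j_{L-1}$. By \eqref{eq:exp},
$\E_n[G(n,j_{L-1})]\le A$. By Lemma~\ref{lem:density},
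\[
  \E_n[G(1,0)]\le2\,\E[\log Z_{1,0}]\le2\log(1/q_1).
\]
This proves the third bound of the lemma.

Let $\Sigma\coloneqq\sum_{m<L}e_{j_m}$. The sum of $e_l/(l+1)$ over
$[2^m,2^{m+1})$ is at least $e_{j_m}/2$. So the second inequality of
\eqref{eq:two}, followed by \eqref{eq:sq} and H\"older's inequality, gives
\[
  \Sigma\le2\,\E_n[G(n,0)]+2\log(n+1)
  \le AL+A\sum_{m<L}e_{j_m}^{1/4}
  \le AL+AL^{3/4}\Sigma^{1/4}.
\]
Since $\Sigma$ is finite, we conclude that $\Sigma\le AL$. The second bound now
follows from \eqref{eq:sq}.
\end{proof}

\subsection{The exponent of the harmonic measure}

\begin{theorem}\label{thm:main}
Let $\pp$ be a critical offspring law which satisfies $(H_{a,b})$. Then
\[
  \E_n\left[\left|\frac{-\log\mu_n(\Omega_n)}{\log n}-\beta(a,b)\right|\right]
  \xrightarrow[n\to\infty]{}0 .
\]
In particular, in the Cauchy case, $\mu_n$ has exponent $\beta(0,b)$ whenever
$(r_j)$ varies regularly with index $-b\in[-1,0]$. The exponents obtained in
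this way fill the interval $[0,\beta_1]$.
\end{theorem}

\begin{proof}
Write $\beta=\beta(a,b)$. Fix $\varepsilon>0$, $s>1$ and an integer $D\ge2$. Say
that the tree $T_j$, with its harmonic ray, is \emph{good} if both
$G(j,\lfloor2^{1-D}j\rfloor)$ and $G(j,\lfloor2^{-1-D}j\rfloor)$ are within
$\varepsilon D$ of $\beta D\log2$. By Lemma~\ref{lem:conv} and
Proposition~\ref{prop:dim},
\[
  \eta(D)\coloneqq\limsup_{j\to\infty}\P_j(\text{not good})
  \xrightarrow[D\to\infty]{}0 .
\]

Take the ranks $j_m$ of Lemma~\ref{lem:apriori}. There is a residue class modulo
$D$ over which the sum of the $\E_n[\Phi(x_{j_m})]$ is at most $AL/D$. To each
$m$ of this class with $D\le m<L$, associate the block $\{m-D+1,\dots,m\}$. Call
the block good if the subtree above $x_{j_m}$, with the end of the ray, is good.
Since $2^{-1-D}<j_{m-D}/j_m<2^{1-D}$, the sum of the $G_l$ over a good block is
within $\varepsilon D$ of $\beta D\log2$. By Lemma~\ref{lem:density} and
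Markov's inequality, the block fails to be good with probability at most
\[
  s\,\P_{j_m}(\text{not good})+\frac1s\,\E_n[\Phi(x_{j_m})].
\]

Let $B$ be the set of indices in $\{1,\dots,L-1\}$ which lie in no good block.
There are at most $L/D$ blocks, and they cover all but at most $2D$ indices.
Hence
\[
  \limsup_{n\to\infty}\frac{\E_n[\#B]}{L}\le s\eta(D)+\frac As .
\]
On the other hand,
\[
  \Bigl|\sum_{m=1}^{L-1}G_m-\beta(L-1)\log2\Bigr|
  \le\varepsilon L+\beta\,\#B+\sum_{m\in B}G_m .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:apriori}, the last sum has
expectation at most $(AL\,\E_n[\#B])^{1/2}$. Divide by $L$, and let
$n\to\infty$, then $D\to\infty$, then $s\to\infty$, and finally
$\varepsilon\to0$. In view of the third bound of Lemma~\ref{lem:apriori}, this
proves the convergence. The last assertion follows from Example~\ref{ex:cauchy}
and Theorem~\ref{thm:mono}.
\end{proof}

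\begin{remark}
For $a>0$, Theorem~\ref{thm:main} is the result of \cite{CLG,Lin}; the new case
is $a=0$. Theorem~\ref{thm:mono} shows that the laws with $\alpha\in(1,2]$
produce exactly the exponents in $[\beta_2,\beta_1)$. Thus a law in the Cauchy
case may have a smaller exponent than the laws of finite variance, or a larger
one than all the laws with $\alpha>1$.
\end{remark}

\subsection{An offspring law with no polynomial bound}

By Lemma~\ref{lem:apriori}, $-\log\mu_n(\Omega_n)$ is at most of order $\log n$
as long as $r_{2j}/r_j$ is bounded below. We now make $r_j$ fall abruptly at a
sparse sequence of ranks. Each fall creates a burst of branching, through which
the current spreads widely.

\begin{theorem}\label{thm:irregular}
There is a critical offspring law, whose tail $(\bar p_k)$ varies regularly with
index $-1$, such that
\[
  \P_n\Bigl(\mu_n(\Omega_n)\le\exp\bigl(-(\log n)^{4/3}\bigr)\Bigr)
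  \xrightarrow[n\to\infty]{}1 .
\]
\end{theorem}

\begin{proof}
We write $\asymp$, $\lesssim$ and $\gtrsim$ for comparisons up to positive
constant factors.

\emph{The law.} Set
\[
  \lambda(u)\coloneqq\sum_{m\ge2}\frac{e^{-|u-2^m|/m}}{m\cdot m!},\qquad
  \bar p_k\coloneqq\frac{c\,\lambda(\log k)}{k}\quad(k\ge1),\qquad
  \bar p_0\coloneqq1-\sum_{k\ge1}\bar p_k .
\]
The function $\lambda$ is integrable and $\log\lambda$ is $1/2$-Lipschitz. So,
for small $c>0$, the sequence $(\bar p_k)_{k\ge0}$ is decreasing and is the tail
of a law of mean $1$. The logarithm of the $m$-th term of $\lambda$ is
$1/m$-Lipschitz, and each fixed term is negligible with respect to the next one
as $u\to\infty$. Hence $\lambda(u+w)/\lambda(u)\to1$ for all $w$, and
$(\bar p_k)$ varies regularly with index $-1$.

By \eqref{eq:rho}, for $v\ge0$,
\[
  \varrho(e^{-v})\asymp\int_0^\infty\lambda(u)\min(1,e^{u-v})\dd u
  \asymp\sum_{m\ge2}\frac1{m!}\min\bigl(1,e^{-(v-2^m)/m}\bigr).
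\]
Since $g_j\asymp\varrho(e^{-v_j})$, we obtain
\begin{equation}\label{eq:steps}
  g_j\gtrsim\frac1{m!}\quad\text{if }v_j\le2^m,\qquad\qquad
  g_j\lesssim\frac1{(m+1)!}\quad\text{if }v_j\ge2^m+m^2 .
\end{equation}

\emph{The bursts.} Let $J(v)\coloneqq\min\{j:v_j\ge v\}$. For large $m$, define
\[
  i_m\coloneqq J(2^m-m^{2/3}),\qquad
  d_m\coloneqq J(2^m)-i_m,\qquad
  n_m\coloneqq J(2^m+m^2).
\]
Counting steps with \eqref{eq:steps}, we find
\[
  d_m\lesssim m^{2/3}\,m!,\qquad
  n_m-i_m\lesssim m^2(m+1)!,\qquad
  n_m\asymp2^m\,m!.
\]
For the lower bound on $n_m$, note that $(v_j)$ crosses the interval
$[2^{m-1}+m^2,2^m]$ with steps $\lesssim1/m!$. Let
$s_m\coloneqq q_{i_m+d_m}/q_{i_m}=\exp(-m^{2/3}+o(1))$. By \eqref{eq:F},
\[
  -\log F_{n_m,i_m}(s_m)\le d_m\,g_{n_m}\lesssim m^{-1/3}.
\]
Writing $Z=Z_{n_m,i_m}$, we get $\E[(1-s_m)^Z]\to0$. Hence $Z\ge1/s_m$ with
probability tending to $1$. In $T_{n_m}$, send a flow $1/Z$ through each vertex
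of rank $i_m$. Thomson's principle gives
\[
  \frac1{\phi(\rt)}\le1+(n_m-i_m)+\frac{i_m}{Z}.
\]
As $(n_m-i_m)/n_m\lesssim m^32^{-m}$, it follows that
$\P_{n_m}(\Phi(\rt)\ge e^{\sqrt m})\to1$. The density in
Lemma~\ref{lem:density} is a non-decreasing function of $\Phi(\rt)$, so it can
only increase the probability of this event. Therefore
\begin{equation}\label{eq:burst}
  \inf_{n\ge n_m}\P_n\bigl(\Phi(x_{n_m})\ge e^{\sqrt m}\bigr)
  \xrightarrow[m\to\infty]{}1 .
\end{equation}

\emph{Conclusion.} Let $K$ be the largest $m$ with $n_m\le n$, so that
$\log n\asymp K\log K$. For large $n$, the intervals of ranks
$I_m\coloneqq(n_m/2,n_m]$, for $K/2\le m\le K$, are disjoint. Put
$\sigma_m\coloneqq\sum_{l\in I_m}\phi(x_l)$. Some $l\in I_m$ satisfies
$\phi(x_l)\le2\sigma_m/n_m$. For this $l$, the first inequality of
\eqref{eq:two} gives
\[
  G(n_m,l)\ge\log\frac{\Phi(x_{n_m})}{4\sigma_m}
  \ge\log\Phi(x_{n_m})-4\sigma_m .
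\]
Summing over $m$ and using the second inequality of \eqref{eq:two}, we obtain
\[
  5\,G(n,0)+4\log(n+1)\ge\sum_{K/2\le m\le K}\log\Phi(x_{n_m}).
\]
All the terms on the right are non-negative. By \eqref{eq:burst} and Markov's
inequality, with probability tending to $1$, at least half of them are at least
$\sqrt{K/2}$. On this event $G(n,0)\gtrsim K^{3/2}$, which exceeds
$(\log n)^{4/3}$ for large $n$.
\end{proof}

\end{document}
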